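# Steklov maximisers of genus zero are uniform arrays of half-catenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fine structure of the free boundary minimal surfaces in the unit ball that maximise the first normalised Steklov eigenvalue in genus zero, when the number $b$ of boundary components is large. Every boundary component has length $(8\pi+o(1))/b$. The components are separated and dense at the scale $b^{-1/2}$, and the blow-up at each of them is a half-catenoid. This answers parts (2), (3) and (4) of a question of Karpukhin and Stern. The proof uses an energy comparison to move a single boundary component by a finite distance. It assumes no symmetry and no a priori regularity near the boundary. As an application, we bound the order of the symmetry group of a maximiser independently of $b$.

## 1 Introduction

A compact surface $\Sigma$ in the Euclidean unit ball $\mathbb B^3$ is *free boundary minimal* if its mean curvature vanishes and it meets $\mathbb S^2=\partial\mathbb B^3$ at a right angle along $\partial\Sigma$. Fraser and Schoen [6] showed that such surfaces arise from an extremal problem for the first nonzero Steklov eigenvalue $\sigma_1$. On the compact surface of genus zero with $b\ge2$ boundary components, let
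$$\sigma_b^*:=\sup_g\ \sigma_1(g)\operatorname{length}_g(\partial\Sigma).$$
The supremum is attained [9, Corollary 1.11], and every maximising metric yields an embedded free boundary minimal surface in $\mathbb B^3$ with boundary length $\sigma_b^*$ [6, Proposition 8.1]. We call these surfaces *maximisers*. By the theorem of Chodosh and Gianocca [3], they are the embedded free boundary minimal surfaces of largest area in their topological type. None is known explicitly for $b\ge3$. Information about large $b$ has come from three directions.

*Weak convergence.* Girouard and Lagacé [7] proved that $\sigma_b^*\to8\pi$. Karpukhin and Stern [11] showed that $8\pi-\sigma_b^*$ is comparable to $b^{-1}\log b$ and that maximisers converge to $\mathbb S^2$ as varifolds. Karpukhin, McGrath and Stern [10] obtained area estimates and varifold limits for equivariant maximisers. These results concern integrated quantities and do not control an individual boundary component.

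*Gluing constructions.* Kapouleas and Zou [8] built examples of genus zero close to $\mathbb S^2$ whose boundary components accumulate along circles. Thus closeness to the sphere does not by itself force a uniform distribution of the boundary.

*Computations.* Simulations by Oudet, Kao and Osting [15] and by Chen and Osting [2] show a single sheet joined to $\mathbb S^2$ by evenly spread necks. The latter reach $b=2252$ and are accompanied by a formal expansion.

Karpukhin and Stern [11, Open Question 4] asked whether this picture is correct. Specifically, they asked whether (1) maximisers are unique, (2) all boundary components have asymptotically the same length, (3) the boundary is dense in $\mathbb S^2$ at the scale $b^{-1/2}$, and (4) every blow-up at the scale $b^{-1}$ of a boundary component is a half-catenoid. We answer (2), (3) and (4) affirmatively.

**Theorem 1.1.** *There are constants $b_0$ and $C$ such that every maximiser $\Sigma$ with $b\ge b_0$ boundary components $\gamma_1,\dots,\gamma_b$ has the following properties.*

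(i) *For every $k$, the length $\ell_k$ of $\gamma_k$ satisfies*
$$\Bigl|\frac{b\,\ell_k}{8\pi}-1\Bigr|\le C\,\frac{\log\log b}{\log b}.$$

(ii) *Distinct boundary components have distance at least $C^{-1}b^{-1/2}$, and every point of $\mathbb S^2$ has distance at most $Cb^{-1/2}$ from $\partial\Sigma$.*

*Moreover, the following holds for any sequence of maximisers $\Sigma_b$ and any points $p_b\in\partial\Sigma_b$.*

(iii) *After rotations, the surfaces $b(\Sigma_b-p_b)$ converge as $b\to\infty$ to a translate of the half-catenoid*
$$\Bigl\{\sqrt{x_1^2+x_2^2}=4\cosh(x_3/4),\ x_3\ge0\Bigr\}.$$
*The convergence is smooth up to the boundary on compact sets and has multiplicity one.*

**Remark 1.2.** We make no claim about the uniqueness question (1). Our estimates hold for all maximisers, whether or not they are unique.

Maximisers for small $b$ are often highly symmetric in simulations. Platt, Schulz and Wood [16] recently proved the existence of a surface with $b=61$ and no symmetry, which they expect to be a maximiser. For large $b$ we obtain the following restriction.

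**Corollary 1.3.** *For $b\ge b_0$, the order of the symmetry group of a maximiser is bounded by a constant independent of $b$.*

Our argument shares a point of view with the boundary formulation in [16]. There, a free boundary minimal surface of genus zero is a critical point of the Dirichlet energy of sphere-valued boundary data, with the configuration of the boundary circles as an independent variable. Dirichlet's principle then separates the contribution of each circle from its interaction with the others. In [16] the configuration is perturbed near one numerical solution. We change it by a finite amount, closing one boundary component and opening a new one at an arbitrary point. Maximality provides boundary data on the modified surface whose energy is no larger than the original one. Comparing the two energies leaves a scalar inequality, whose leading term is the self-energy of the two circles involved. No numerical result is used.

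Moving a single point is a classical device for minimisers of Coulomb energies. It is used by Dahlberg [4], in an unpublished argument of Lieb, and by Rota Nodari and Serfaty [17]; see [19, §5.3]. We borrow this strategy. The new difficulty is that our charges are curves of unknown size and shape, on a surface about which only weak convergence is known. We handle it with Brendle's sharp isoperimetric inequality [1] and rearrangement in the manner of Talenti [20]. The use of a spectral gap follows the stability arguments in [10, 11]. The Hahn–Banach argument in Lemma 3.2 is a variant of the one that produces sphere-valued maps from extremal metrics [13, 6].

The central estimate may be of separate interest. It says that, up to an error of order $1/b$, no point of $\Sigma$ lies deeper than the catenoidal end determined by any one boundary component.

**Theorem 1.4.** *In the setting of Theorem 1.1, all $p\in\gamma_k$ and $x\in\Sigma$ with $|x-p|\ge b^{-3/5}$ satisfy*
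$$\frac{1-|x|^2}{2}\le\frac{\ell_k}{2\pi}\log\bigl(b\,|x-p|\bigr)+\frac Cb .$$

## 2 Radial graphs and a uniform spectral gap

Throughout, $\Sigma$ is a maximiser and $b$ exceeds a universal constant, which we enlarge finitely many times. The letters $c$ and $C$ denote positive universal constants. We write $\Gamma=\partial\Sigma$ and $L=|\Gamma|=\sigma_b^*$. The symbol $\|\cdot\|$ is the $L^2$-norm over the domain of a function, and $[f]_E$ is the mean of $f$ over $E$.

Let $X$ be the position vector, $X^\top$ its tangential part, $\nu$ a unit normal and $\mathrm{II}$ the second fundamental form. We set
$$r=|X|,\qquad n=X/r,\qquad \psi=\tfrac12(1-r^2),\qquad m=\max_\Sigma\psi .$$
The map $X$ is harmonic and equals the outward conormal along $\Gamma$. Hence
$$\Delta\psi=-2,\qquad\nabla\psi=-X^\top,\qquad\psi\le1-r\le2\psi,\tag{2.1}$$
and every $f\in W^{1,1}(\Sigma)$ satisfies
$$\int_\Gamma f=\int_\Sigma\bigl(2f+\langle X,\nabla f\rangle\bigr).\tag{2.2}$$
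In particular $|\Sigma|=L/2$. The components of $X$ are Steklov eigenfunctions with eigenvalue $1$, so $\int_\Gamma X=0$.

**Known results.** We use the following four facts.

(F1) The map $n$ is injective on $\Sigma$ and a local diffeomorphism in the interior. Its image is $\Omega=\mathbb S^2\setminus\bigcup_kD_k$, where $D_k$ is a convex open disc bounded by $\gamma_k$. See [6, Proposition 8.1], [12, §2] and [3].

(F2) We have $8\pi-Cb^{-1}\log b\le L<8\pi$. As $b\to\infty$, maximisers converge to $\mathbb S^2$ in the Hausdorff distance, so that $m\to0$. The length measure of $\Gamma$ converges weakly to twice the area measure $\omega$ of $\mathbb S^2$. See [11, Theorems 1.1 and 1.8].

(F3) Every nonnegative $f\in W^{1,1}(\Sigma)$ satisfies $\sqrt{4\pi}\,\|f\|\le\int_\Sigma|\nabla f|+\int_\Gamma f$. See [1].

(F4) We have $|\mathrm{II}|\le C/\operatorname{dist}_\Sigma(\cdot,\Gamma)$. This is Schoen's estimate [18] for two-sided stable minimal surfaces. It applies because, by (F1), the Jacobi field $\langle X,\nu\rangle$ has no interior zeros.

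By (F2), every symmetric $3\times3$ matrix $S$ satisfies
$$|S|\le C\int_\Gamma|\langle X,SX\rangle|.\tag{2.3}$$

**Area excess.** We identify $\Sigma$ with $\Omega$ by means of $n$ and write $r=e^{-\phi}$, so that $0\le\phi\le2m$. Let $|\cdot|_0$ denote norms in the round metric $g_0$. We set $W=\sqrt{1+|d\phi|_0^2}$ on $\Omega$ and $W=1$ on the discs $D_k$. The induced metric is $r^2(g_0+d\phi^2)$ and its area element is $r^2W\,d\omega$. Consequently,
$$W^{-1}|df|_0^2\,d\omega\le|\nabla f|^2\,dA.\tag{2.4}$$

**Lemma 2.1.** *For all $p\in\mathbb S^2$ and $\rho>0$,*
$$\int_{\{|z-p|\le\rho\}}(W-1)\,d\omega\le C(m^2+m\rho^2),\qquad|\Sigma\cap B_\rho(p)|\le(1+Cm)\pi\rho^2+Cm^2 .$$

*Proof.* The minimal surface equation reads $\operatorname{div}_{g_0}(d\phi/W)=-2/W$. Let $\chi$ be a cut-off function equal to $1$ on the given cap, supported in the cap of twice the radius, with $|d\chi|_0\le C/\rho$. We test the equation with $\chi^2\phi$. There is no boundary term, since $\phi$ vanishes on $\partial\Omega$ and $d\phi/W$ is bounded. Young's inequality and $W\ge1$ give
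$$\int_\Omega\chi^2\frac{|d\phi|_0^2}{W}\le4\int_\Omega\bigl(\chi^2\phi+\phi^2|d\chi|_0^2\bigr)\le C(m\rho^2+m^2).$$
The first claim follows from $W-1\le|d\phi|_0^2/W$. For the second, note that $|X-p|^2\ge r|n-p|^2$ and that a cap of chordal radius $t$ has area at most $\pi t^2$. ∎

**Lemma 2.2.** *Every $f\in H^1(\Sigma)$ satisfies*
$$\int_\Sigma f^2\le m\int_\Sigma|\nabla f|^2+\int_\Gamma f^2,\tag{2.5}$$
$$\|f\|_{L^4(\Sigma)}+\|f\|_{L^3(\Gamma)}\le C\bigl(\|\nabla f\|+\|f\|_{L^2(\Gamma)}\bigr).\tag{2.6}$$

*Proof.* Let $u=\psi+m$, so that $m\le u\le2m$. By (2.1),
$$\int_\Sigma|\nabla f|^2\ge\int_\Sigma\Bigl\langle\nabla\frac{f^2}u,\nabla u\Bigr\rangle=\int_\Sigma\frac{2f^2}u-\int_\Gamma\frac{f^2}m ,$$
which gives (2.5). For (2.6), apply (F3) to $f^2$ and then (2.2) to $|f|^3$. ∎

**Removing a small disc.** By (2.1), a point $x\in\Sigma$ has distance at least $\psi(x)$ from $\Gamma$. Hence (F4) yields a universal constant $\kappa\ge4$ with the following property. If $\psi(x)\ge\kappa\ell>0$, then the geodesic disc of radius $2\ell$ about $x$ is embedded in the interior of $\Sigma$, and normal coordinates distort lengths on it by a factor of at most $3/2$.

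**Definition 2.3.** If $\psi(x)\ge\kappa\ell$, we call the open geodesic disc $B$ of radius $\ell$ about $x$ *admissible*, and we set $\Sigma_B=\Sigma\setminus B$.

An admissible disc satisfies $\ell^2\le|B|\le C\ell^2$ and $\ell\le m/4$. By scaling, every $f\in H^1(\Sigma_B)$ has an extension $\tilde f\in H^1(\Sigma)$ with
$$\int_B|\nabla\tilde f|^2\le C\int_{\Sigma_B}|\nabla f|^2.\tag{2.7}$$

**Lemma 2.4** (Spectral gap). *Let $B$ be admissible. If $f\in H^1(\Sigma_B)$ is orthogonal in $L^2(\Gamma)$ to $1,X_1,X_2,X_3$, then $\int_\Gamma f^2\le\frac12\int_{\Sigma_B}|\nabla f|^2$.*

*Proof.* Otherwise there is a sequence with $b\to\infty$ along which such functions satisfy $\int_\Gamma f^2=1$ and $\int_{\Sigma_B}|\nabla f|^2\le2$. We extend $f$ to $\Sigma$ as in (2.7). By (2.6) the extensions are bounded in $L^4(\Sigma)$.

Regard $f$ as a function on $\mathbb S^2$ which vanishes on the discs $D_k$. By (2.4), its total variation is at most
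$$\Bigl(\int_\Omega W\Bigr)^{1/2}\|\nabla f\|+\int_\Gamma|f|\le C .$$
A subsequence therefore converges in $L^3(\mathbb S^2)$ to some $f_\infty$. By Lemma 2.1 and $|\Sigma|\to4\pi$, the densities $r^2W1_\Omega$ converge to $1$ in $L^1(\mathbb S^2)$. Together with the $L^4$-bound, this gives
$$\int_\Sigma f^j\,\varphi\circ n\to\int_{\mathbb S^2}f_\infty^j\,\varphi\qquad(j=1,2,\ \varphi\in C(\mathbb S^2)).$$
Moreover, $\int_\Sigma|X^\top|^4\le\int_\Sigma|X^\top|^2=2\int_\Sigma\psi\to0$. Applying (2.2) to $f^2$, $f$ and $fX_i$, we find that $\int f_\infty^2=\frac12$ and that $f_\infty$ is orthogonal to the constant and linear functions.

Let $Y$ be a smooth tangent vector field on $\mathbb S^2$. The field $Y\circ n$ is orthogonal to $X$, so $\int_\Sigma\operatorname{div}_\Sigma(f\,Y\circ n)=0$. In addition,
$$\operatorname{div}_\Sigma(Y\circ n)=r^{-1}(\operatorname{div}Y)\circ n+O(|X^\top|).$$
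Since $|B|\to0$, we obtain in the limit $|\int f_\infty\operatorname{div}Y|\le\sqrt2\,\|Y\|$. Hence $f_\infty\in H^1(\mathbb S^2)$ and $\int|df_\infty|_0^2\le2$. But the next eigenvalue of $\mathbb S^2$ after $0$ and $2$ is $6$, which forces $\int|df_\infty|_0^2\ge3$. ∎

## 3 The reduced energy and the relocation of a boundary component

In this section we fix $k$, write $\ell=\ell_k$, and let $x\in\Sigma$ satisfy $\psi(x)\ge\kappa\ell$. Let $B$ be the admissible disc of radius $\ell$ about $x$. We close the component $\gamma_k$ and open $\partial B$, so that the new boundary is
$$\Gamma'=(\Gamma\setminus\gamma_k)\cup\partial B .$$
Let $\mathcal H$ be a separable Hilbert space of infinite dimension.

**The spectral form.** Every $V\in H^1(\Sigma_B,\mathcal H)$ decomposes uniquely as
$$V=\alpha+MX+Z,\tag{3.1}$$
where $\alpha=[V]_\Gamma$, the map $M\colon\mathbb R^3\to\mathcal H$ is linear, and $Z$ is orthogonal in $L^2(\Gamma)$ to $1,X_1,X_2,X_3$. By (2.3) we have $|M|^2\le C\int_\Gamma|V|^2$.

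**Lemma 3.1.** *In the notation (3.1),*
$$Q(V):=\int_{\Sigma_B}|\nabla V|^2-\int_\Gamma|V|^2\ \ge\ \tfrac14\|\nabla Z\|^2-L|\alpha|^2-C\ell^2\int_\Gamma|V|^2 .$$

*Proof.* It suffices to treat each component $\alpha+X_a+z$ of $V$, where $X_a=\langle a,X\rangle$. The constant is $Q$-orthogonal to the other two terms, and $Q(\alpha)=-L\alpha^2$. Since $X_a$ is a Steklov eigenfunction on $\Sigma$ with eigenvalue $1$,
$$Q(X_a)=-\int_B|\nabla X_a|^2,\qquad Q(X_a,z)=-\int_B\langle\nabla X_a,\nabla\tilde z\rangle .$$
By (2.7), it follows that $Q(X_a)+2Q(X_a,z)\ge-C\ell^2|a|^2-\frac14\|\nabla z\|^2$. Finally, $Q(z)\ge\frac12\|\nabla z\|^2$ by Lemma 2.4. ∎

**Boundary data on the modified surface.** The map $X$ has unit length on $\Gamma$, and $\int_\Sigma|\nabla X|^2=L$. The next lemma finds boundary data on $\Gamma'$ which cost no more energy. It is the only place, apart from (F2), where maximality is used.

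**Lemma 3.2.** *There exists $V_0\in H^1(\Sigma_B,\mathcal H)$ with*
$$\int_{\Sigma_B}|\nabla V_0|^2\le L,\qquad\int_\Gamma V_0=0,\qquad|V_0|\ge1\ \text{ a.e. on }\Gamma'.$$

*Proof.* Let $H=\{f\in H^1(\Sigma_B):\int_\Gamma f=0\}$, with the norm $\|\nabla f\|$. Consider
$$\mathcal K=\Bigl\{\sum_{i=1}^\infty f_i^2\Big|_{\Gamma'}:\ f_i\in H,\ \sum_i\|\nabla f_i\|^2\le1\Bigr\}\subset L^2(\Gamma').$$
This is a linear image of the weak-$*$ compact convex set of nonnegative operators $\sum f_i\otimes f_i$ on $H$ with trace at most $1$. The trace map $H\to L^4(\Gamma')$ is compact, so for each $\rho\in L^2(\Gamma')$ the form $f\mapsto\int_{\Gamma'}\rho f^2$ is represented by a compact operator. Therefore $\mathcal K$ is convex and weakly compact.

It suffices to show that $\mathcal K$ meets the closed convex set $\{u\ge1/L\}$, since we can then take $V_0=\sqrt L\,(f_i)_i$. If it does not, the Hahn–Banach theorem yields $0\le\rho\in L^2(\Gamma')$ with
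$$\sup_{u\in\mathcal K}\int_{\Gamma'}\rho u<\frac1L\int_{\Gamma'}\rho.\tag{3.2}$$
As $\mathcal K$ is bounded, we may take $\rho$ smooth and positive.

Attach a disc to $\Sigma_B$ along $\gamma_k$ and extend the metric smoothly. The resulting surface $\Sigma'$ has genus zero and $b$ boundary components, and $\partial\Sigma'=\Gamma'$. Change its metric conformally so that the boundary length element is $\rho\,ds$. Since $L=\sigma_b^*$, its first Steklov eigenvalue is at most $L/\int\rho$. The span of the constants and a first eigenfunction contains a nonconstant function $f$ with $\int_\Gamma f=0$. This function satisfies
$$0<\int_{\Sigma_B}|\nabla f|^2\le\int_{\Sigma'}|\nabla f|^2\le\frac{L}{\int\rho}\int_{\Gamma'}\rho f^2 ,$$
which contradicts (3.2). ∎

**Reduction to a scalar inequality.** We now factor out the modulus of this map.

**Proposition 3.3.** *There exists $w\in H^1(\Sigma)$ with $w=0$ on $\Gamma\setminus\gamma_k$ and $w\ge\psi(x)-\ell$ on $B$ such that*
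$$(1-Cm^{1/3})\int_\Sigma|\nabla w|^2+2\int_{\gamma_k}w\le C\ell^2 .$$

*Proof.* *Step 1: unit boundary values.* Lemma 3.1 applied to $V_0$ gives $\int_\Gamma|V_0|^2\le L+C\ell^2$. Since $|V_0|\ge1$ on $\Gamma\setminus\gamma_k$, it follows that $\int_\Gamma(|V_0|^2-1)_+\le2\ell$. The map $V=V_0/\max\{1,|V_0|\}$ therefore satisfies
$$\int_{\Sigma_B}|\nabla V|^2\le L,\qquad|V|\le1,\qquad|V|=1\text{ on }\Gamma',\qquad\Bigl|\int_\Gamma V\Bigr|\le2\ell .$$

*Step 2: factorisation.* Let $\delta=1/24$. On $\Sigma_B$ define
$$s=\max\{|V|/r,\,1-\delta\},\qquad U=V/s .$$
On $\partial B$ we have $s=1/r$, and we extend $s$ to $B$ by this formula. The function $w=s-1$ vanishes on $\Gamma\setminus\gamma_k$ and satisfies $|w|\le\delta$. On $B$ we have $w\ge\psi\ge\psi(x)-\ell$ by (2.1).

Almost everywhere on $\Sigma_B$, either $\nabla s=0$, or $|U|=r$ and $\nabla|U|^2=2X^\top$. Hence
$$|\nabla V|^2=s^2|\nabla U|^2+r^2|\nabla w|^2+\langle X,\nabla s^2\rangle .$$
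We integrate this over $\Sigma_B$ and apply (2.2) to $s^2-1$. Both $s$ and $\nabla s$ are bounded on $B$, so all integrals over $B$ are $O(\ell^2)$. Using $s^2-1\ge2w$, we obtain
$$L\ge\int_{\Sigma_B}|\nabla U|^2+\int_{\Sigma_B}(s^2-1)\bigl(|\nabla U|^2-2\bigr)+\int_\Sigma r^2|\nabla w|^2+2\int_{\gamma_k}w-C\ell^2.\tag{3.3}$$

*Step 3: the first two integrals.* Write $U=\alpha+MX+Z$ as in (3.1). We have $|U|\le1$ everywhere and $U=V$ on $\Gamma\setminus\gamma_k$. Thus $|M|\le C$ and $|\alpha|\le C\ell$. On $\Gamma$ we have $|U|=1$ except where $w=-\delta$, so $1-|U|^2\le\delta^{-2}w^2$ there. Lemma 3.1 gives
$$\int_{\Sigma_B}|\nabla U|^2\ge L+\tfrac14\|\nabla Z\|^2-C\int_{\gamma_k}w^2-C\ell^2.\tag{3.4}$$
Let $S=M^*M-\mathrm{Id}$. On $\Gamma$ we have $\langle X,SX\rangle=|U-\alpha-Z|^2-1$. By (2.3), the bound $\|Z\|_{L^2(\Gamma)}\le C$ and Lemma 2.4,
$$|S|\le C\bigl(\ell+\|Z\|_{L^2(\Gamma)}\bigr)\le C\bigl(\ell+\|\nabla Z\|\bigr).$$
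Since $|\nabla(MX)|^2-2$ is the trace of $S$ on the tangent plane,
$$\bigl||\nabla U|^2-2\bigr|\le C|S|+C|\nabla Z|+|\nabla Z|^2 .$$
Also $|s^2-1|\le3|w|\le\frac18$. The second integral in (3.3) is therefore at least
$$-C\|w\|\bigl(\ell+\|\nabla Z\|\bigr)-\tfrac18\|\nabla Z\|^2\ \ge\ -\tfrac14\|\nabla Z\|^2-C\|w\|^2-C\ell^2 .$$
Combining this with (3.3) and (3.4) yields
$$\int_\Sigma r^2|\nabla w|^2+2\int_{\gamma_k}w\le C\Bigl(\ell^2+\int_\Sigma w^2+\int_{\gamma_k}w^2\Bigr).\tag{3.5}$$

*Step 4: absorption.* Hölder's inequality and (2.6) give
$$\int_{\gamma_k}w^2\le C\ell^{1/3}\Bigl(\|\nabla w\|^2+\int_{\gamma_k}w^2\Bigr).$$
As $\ell\le m$ is small, $\int_{\gamma_k}w^2\le Cm^{1/3}\|\nabla w\|^2$. By (2.5), the same bound holds for $\int_\Sigma w^2$. Since $r^2\ge1-2m$, the claim follows from (3.5). ∎

**Definition 3.4** (Resistance). Let $\mathcal R(k,x)$ be the least constant such that
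$$[w]_B-[w]_{\gamma_k}\le\sqrt{\mathcal R(k,x)}\,\|\nabla w\|$$
for all $w\in H^1(\Sigma)$ vanishing on $\Gamma\setminus\gamma_k$. By density, it suffices to test Lipschitz functions.

**Corollary 3.5.** *If $\psi(x)\ge\kappa\ell_k$, then $\psi(x)\le\frac12(1+Cm^{1/3})\,\ell_k\,\mathcal R(k,x)+C\ell_k$.*

*Proof.* The function from Proposition 3.3 satisfies
$$2\ell\bigl(\psi(x)-\ell\bigr)\le2\ell\sqrt{\mathcal R}\,\|\nabla w\|+2\int_{\gamma_k}w\le2\ell\sqrt{\mathcal R}\,\|\nabla w\|-(1-Cm^{1/3})\|\nabla w\|^2+C\ell^2 .$$
Maximising the right-hand side over $\|\nabla w\|$ proves the claim. ∎

## 4 Resistance estimates and the lengths of the boundary components

**The self-energy of one circle.** The following lemma requires no information about the shape of the boundary curves. The sharp coefficient $1/4\pi$ is essential.

**Lemma 4.1.** *Let $\gamma$ be a component of $\Gamma$ with $|\gamma|\le2\ell$. Let $f\ge0$ be a Lipschitz function on $\Sigma$ which vanishes on $\Gamma\setminus\gamma$ and satisfies $|\{f>0\}|\le a_0$, where $\ell^2\le a_0\le\frac14$. Let $E$ be either a subset of $\Sigma$ of area at least $\ell^2$ or, if $|\gamma|=\ell$, the curve $\gamma$. Then*
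$$[f]_E^2\le\Bigl(\frac1{4\pi}\log\frac{a_0}{\ell^2}+C\Bigr)\int_\Sigma|\nabla f|^2 .$$

*Proof.* For $t>0$, let $a(t)$ be the area of $\{f>t\}$. Let $\lambda(t)$ be the length of $\{f=t\}$ and $\lambda_\gamma(t)$ the length of $\gamma\cap\{f>t\}$. Apply (F3) and (2.2) to $\min\{1,(f-t)_+/\varepsilon\}$ and let $\varepsilon\to0$. For almost every $t$ we obtain
$$\lambda+\lambda_\gamma\ge\sqrt{4\pi a},\qquad\lambda_\gamma\le\lambda+2a .$$
Since $a\le\frac14$, the first inequality gives $2a\le\frac13(\lambda+\lambda_\gamma)$. Hence
$$\lambda_\gamma\le2\lambda,\qquad\lambda\ge\sqrt a,\qquad\lambda\ge\sqrt{4\pi a}-2\ell .$$

Let $\mu(t)\le1$ be the proportion of $E$ on which $f>t$. In the first case $\mu\le\min\{1,a/\ell^2\}\le\lambda/\ell$. In the second case $\mu=\lambda_\gamma/\ell\le2\lambda/\ell$. In both cases $\mu\le h(a)\lambda$, where
$$h(a)=2/\ell\ \text{ for }a\le\ell^2,\qquad h(a)=\bigl(\sqrt{4\pi a}-2\ell\bigr)^{-1}\ \text{ for }a>\ell^2 .$$
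The coarea formula and the Cauchy–Schwarz inequality give $\lambda(t)^2\le-a'(t)\int_{\{f=t\}}|\nabla f|$ for almost every $t$. Therefore
$$[f]_E=\int_0^\infty\mu\,dt\le\Bigl(\int_0^{a_0}h(a)^2\,da\Bigr)^{1/2}\|\nabla f\| .$$
The last integral is at most $\frac1{4\pi}\log(a_0/\ell^2)+C$. ∎

**Screening.** The other boundary components are grounded, which confines the field to a region of area about $m$.

**Lemma 4.2.** *If $\psi(x)\ge\kappa\ell_k$, then $\mathcal R(k,x)\le\frac1{2\pi}\log(m/\ell_k^2)+C$.*

*Proof.* Let $w$ be a Lipschitz function as in Definition 3.4, and let $f$ be its positive or negative part. Let $t_0\ge0$ be minimal with $|\{f>t_0\}|\le m$, and set $u=\min\{f,t_0\}$. If $t_0>0$, then $u=t_0$ on a set of area at least $m$. Hence (2.5) gives
$$mt_0^2\le m\|\nabla u\|^2+\ell_kt_0^2 ,$$
and so $t_0^2\le2\|\nabla u\|^2$.

Lemma 4.1 applies to $f-u$ with $a_0=m$. The gradients of $u$ and $f-u$ are carried by disjoint sets. By the Cauchy–Schwarz inequality, for $E=B$ and for $E=\gamma_k$,
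$$[f]_E^2\le\Bigl(\frac1{4\pi}\log\frac m{\ell_k^2}+C\Bigr)\|\nabla f\|^2 .$$
It remains to use $[w]_B-[w]_{\gamma_k}\le[w_+]_B+[w_-]_{\gamma_k}$ and the Cauchy–Schwarz inequality once more. ∎

We apply Corollary 3.5 and Lemma 4.2 at a point where $\psi=m$. For every $k$, either $m<\kappa\ell_k$ or
$$m\le\frac{\ell_k}{4\pi}(1+Cm^{1/3})\log\frac m{\ell_k^2}+C\ell_k.\tag{4.1}$$
In both cases $m\le C\ell_k\log(2+1/\ell_k)$, and the right-hand side is increasing in $\ell_k$. The shortest length satisfies $\ell_{\min}<8\pi/b$. Thus
$$m\le C\ell_{\min}\log(2+1/\ell_{\min})\le C\,\frac{\log b}b.\tag{4.2}$$

**A lower bound for the depth.** In the opposite direction, the boundary components near a point force the surface to be deep.

**Lemma 4.3.** *Let $p\in\Gamma$ and $b^{-2/3}\le\rho\le b^{-1/2}$. There exists $x\in\Sigma$ with $|x-p|=\rho$ such that, for every $E\subset\Gamma$ of length at most $60/b$,*
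$$2\pi\psi(x)\ge\int_E\log\frac{\rho}{\max\{|X-p|,1/b\}}-\frac Cb .$$

*Proof.* Let $G(t)=\log(\rho/t)-\frac12(1-t^2/\rho^2)$ for $t\le\rho$, and $G(t)=0$ for $t\ge\rho$. This function is nonnegative, nonincreasing and of class $C^1$. Set $g=\min\{G(|X-p|),G(1/b)\}$.

On a minimal surface, $\log|X-p|$ is subharmonic and $\Delta|X-p|^2=4$. Hence $\Delta g\le2\rho^{-2}1_{B_\rho(p)}$ weakly in the interior of $\Sigma$. Testing with $\psi$ and using (2.1) and (2.2), we obtain
$$\int_\Gamma g-2\int_\Sigma g=-\int_\Sigma\langle\nabla\psi,\nabla g\rangle\le\frac{2|\Sigma\cap B_\rho(p)|}{\rho^2}\sup_{\Sigma\cap B_\rho(p)}\psi .$$
By Lemma 2.1 and (4.2), the right-hand side is at most $2\pi\sup_{\Sigma\cap B_\rho(p)}\psi+C/b$. For the same reasons,
$$\int_\Sigma g\le\int_{1/b}^\rho|\Sigma\cap B_t(p)|\,\frac{dt}t\le C\rho^2+Cm^2\log b\le\frac Cb .$$

The function $\psi+\frac12|X-p|^2=1-\langle X,p\rangle$ is harmonic. It is at most $\rho^2/2$ on $\Gamma\cap B_\rho(p)$ and at least $\rho^2/2$ where $|X-p|=\rho$. Its maximum over $\Sigma\cap\overline{B_\rho(p)}$ is therefore attained at a point $x$ with $|x-p|=\rho$. It follows that $\sup_{\Sigma\cap B_\rho(p)}\psi\le\psi(x)+\rho^2/2$. The claim follows from $g\ge0$ and $G(t)\ge\log(\rho/t)-\frac12$. ∎

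**Proposition 4.4.** *Theorem 1.1 (i) holds, and distinct boundary components have distance at least $b^{-3/5}$.*

*Proof.* Let $\hat\ell_k=\min\{\ell_k,30/b\}$. We apply Lemma 4.3 with $\rho=b^{-1/2}$, with $p\in\gamma_k$, and with an arc $E$ of length $\hat\ell_k$ through $p$. This gives
$$m\ge\frac{\hat\ell_k}{4\pi}\log b-\frac Cb\qquad\text{for every }k.\tag{4.3}$$
The longest component has $\hat\ell_k\ge24/b$ by (F2), so $m\ge b^{-1}\log b$. Then (4.2) gives $\ell_{\min}\ge c/b$. Moreover $m\ge\kappa\ell_{\min}$, so (4.1) holds for the shortest component. Together with (4.2), it yields
$$m\le\frac{\ell_{\min}}{4\pi}\bigl(\log b+\log\log b\bigr)+\frac Cb.\tag{4.4}$$
Comparing (4.3) and (4.4), we find
$$\hat\ell_k\le\ell_{\min}+\frac{C\log\log b}{b\log b}<\frac{30}b .$$
Thus $\hat\ell_k=\ell_k$ for all $k$. The mean of the lengths is $L/b$, so (i) follows from (F2).

Now let $j\ne k$ and $d=\operatorname{dist}(\gamma_j,\gamma_k)$. Every boundary component has diameter at most $15/b$. Lemma 4.3 with $p\in\gamma_k$ and $E=\gamma_j\cup\gamma_k$ yields a point $x$ with $|x-p|=b^{-1/2}$ and
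$$2\pi\psi(x)\ge\frac{\ell_k}2\log b+\ell_j\log\frac{b^{-1/2}}{d+30/b}-\frac Cb.\tag{4.5}$$
By (4.4), the second logarithm in (4.5) is at most $\frac12\log\log b+C$. Hence $d\ge c(b\log b)^{-1/2}\ge b^{-3/5}$. ∎

## 5 Separation and density

To reach the scale $b^{-1/2}$, we must remove the term $\log\log b$ from (4.4). We do so by letting the current flow directly from $\gamma_k$ to $B$. From now on we fix an arbitrary point $p_k\in\gamma_k$ for each $k$.

**Lemma 5.1.** *If $\psi(x)\ge\kappa\ell_k$ and $|x-p_k|\ge b^{-3/5}$, then*
$$\mathcal R(k,x)\le\frac1\pi\log\bigl(b|x-p_k|\bigr)+C .$$

*Proof.* Let $p=p_k$, $y=n(x)$ and $d=|y-p|$. By (4.2), $d$ is comparable to $|x-p|$. The function
$$t(z)=\log\frac{|z-p|}{|z-y|}$$
and a conjugate angle $\theta$ identify $\mathbb S^2\setminus\{p,y\}$ conformally with the flat cylinder $\mathbb R\times\mathbb S^1$. Moreover,
$$|dt|_0=\frac d{|z-p||z-y|}\le\frac1{|z-p|}+\frac1{|z-y|}.\tag{5.1}$$
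Set $\rho_1=b^{-2/3}$ and $T=\log(d/\rho_1)$, which is large. The caps $\{t\le1-T\}$ and $\{t\ge T-1\}$ lie within $3\rho_1$ of $p$ and $y$, respectively. The region $\{|t|\le T\}$ has distance at least $\rho_1/2$ from both points. Hence $\overline{D_k}\subset\{t<-T\}$ and $n(B)\subset\{t>T\}$.

By Proposition 4.4, the first cap meets no boundary component other than $\gamma_k$, and the second meets at most one. By Lemma 2.1, the part of $\Sigma$ over either cap has area at most $C\rho_1^2$.

Let $w$ be a Lipschitz function as in Definition 3.4, extended by zero to the discs $D_j$ with $j\ne k$. It is continuous and of class $W^{1,1}$ on $\{|t|\le T\}$. Define
$$w_1=\max_{-T\le t\le1-T}\ \min_\theta w,\qquad w_2=\min_{T-1\le t\le T}\ \max_\theta w ,$$
and let these values be attained at $t_1$ and $t_2$.

*The two ends.* Let $f_1=(w_1-w)_+$ on $\{t\le t_1\}$ and $f_2=(w-w_2)_+$ on $\{t\ge t_2\}$, both extended by zero. These functions are Lipschitz on $\Sigma$. Lemma 4.1 applies to each of them with $\ell=\ell_k$ and $a_0=C\rho_1^2$. With $\mathcal R_1=\frac1{2\pi}\log(b\rho_1)+C$, it gives
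$$w_1-[w]_{\gamma_k}\le\sqrt{\mathcal R_1}\,\|\nabla f_1\|,\qquad[w]_B-w_2\le\sqrt{\mathcal R_1}\,\|\nabla f_2\|.\tag{5.2}$$
If $w_2\le w_1$, this already proves the required inequality, so we assume $w_1<w_2$.

*The middle.* Let $u=\min\{\max\{w,w_1\},w_2\}$, and let $\bar u(t)$ be its mean over $\theta$. On every circle with $-T\le t\le1-T$, the function $u$ takes the value $w_1$, so
$$\bar u(t)-w_1\le\int|\partial_\theta u|\,d\theta$$
for almost every such $t$. The analogous statement holds for $w_2$ on the band $T-1\le t\le T$. Also $|\bar u'|\le\frac1{2\pi}\int|\partial_tu|\,d\theta$. Averaging over the two bands, we obtain
$$w_2-w_1\le\iint_{|t|\le T}\vartheta\,|du|\,dt\,d\theta ,$$
where $\vartheta=2$ on the bands and $\vartheta=\frac1{2\pi}$ between them.

By the Cauchy–Schwarz inequality, conformal invariance and (2.4),
$$w_2-w_1\le\sqrt{\mathcal R_2}\,\|\nabla u\|,\qquad\mathcal R_2=\iint_{|t|\le T}\vartheta^2W\,dt\,d\theta.\tag{5.3}$$
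We use (5.1) and apply Lemma 2.1 on dyadic annuli about $p$ and $y$. This gives
$$\iint_{|t|\le T}(W-1)\,dt\,d\theta=\int_{\{|t|\le T\}}(W-1)|dt|_0^2\,d\omega\le C\Bigl(\frac{m^2}{\rho_1^2}+m\log b\Bigr)\le C .$$
Hence $\mathcal R_2\le T/\pi+C$.

The gradients of $f_1$, $u$ and $f_2$ are carried by the disjoint sets $\{w<w_1\}$, $\{w_1<w<w_2\}$ and $\{w>w_2\}$. Adding (5.2) and (5.3), we conclude that
$$\mathcal R(k,x)\le2\mathcal R_1+\mathcal R_2\le\frac1\pi\log(bd)+C .\qquad∎$$

**Proof of Theorem 1.4.** If $\psi(x)<\kappa\ell_k$, the claim is immediate. Otherwise it follows from Corollary 3.5 and Lemma 5.1, because $m^{1/3}\log b\le C$ by (4.2). ∎

With $\beta_k:=\frac{\ell_k}{4\pi}\log b$, Theorem 1.4 reads
$$\psi(x)\le\beta_k+\frac{\ell_k}{2\pi}\log\bigl(\sqrt b\,|x-p_k|\bigr)+\frac Cb\qquad\text{if }|x-p_k|\ge b^{-3/5}.\tag{5.4}$$

**Proposition 5.2** (Separation). *Distinct boundary components have distance at least $cb^{-1/2}$.*

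*Proof.* At the point $x$ in (4.5), estimate (5.4) gives $2\pi\psi(x)\le\frac{\ell_k}2\log b+C/b$. Therefore the second logarithm in (4.5) is bounded above by a constant. ∎

**The depth around each component.** Fix a universal constant $0<c_0\le1$ such that distinct components have distance at least $10\rho_0$, where $\rho_0=c_0b^{-1/2}$. Let $\zeta_k\subset\Sigma$ be the curve over the circle $\{|z-p_k|=\rho_0\}$.

**Lemma 5.3.** *After rescaling by $1/\rho_0$, the part of $\Sigma$ over $\{\rho_0/4\le|z-p_k|\le4\rho_0\}$ is smoothly close to a flat round annulus, uniformly in $k$ as $b\to\infty$. Moreover, $|\psi-\beta_k|\le C/b$ on $\zeta_k$.*

*Proof.* The part of $\Sigma$ over the larger annulus $\{\rho_0/8\le|z-p_k|\le8\rho_0\}$ has distance at least $\rho_0/10$ from $\Gamma$. By (F4), the rescaled surface has bounded curvature there. Since $m/\rho_0\to0$, it lies within $o(1)$ of a plane, and by (F1) it covers the annulus exactly once. The first claim follows from elliptic regularity.

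By (5.4), the function $F=\beta_k+C_1/b-\psi$ is nonnegative on this annular region for a suitable universal constant $C_1$. It satisfies $\Delta F=2$. Lemma 4.3 with $\rho=\rho_0$ and $E=\gamma_k$ yields a point $x$ with $|x-p_k|=\rho_0$ and $F(x)\le C/b$. Harnack's inequality gives $F\le C(F(x)+\rho_0^2)\le C/b$ on $\zeta_k$. ∎

Evaluating (5.4) for the component $\gamma_j$ at a point of $\zeta_k$, we deduce that
$$\beta_j\ge\beta_k-\frac Cb\log\bigl(2+\sqrt b\,|p_j-p_k|\bigr)\qquad\text{for all }j,k.\tag{5.5}$$

**Proposition 5.4** (Density). *Every point of $\mathbb S^2$ has distance at most $Cb^{-1/2}$ from $\Gamma$.*

*Proof.* Let $y\in\mathbb S^2$ and $R=\min_j|y-p_j|=|y-p_k|$. We may assume that $bR^2$ exceeds a large universal constant. Let $\Sigma_0$ be the part of $\Sigma$ over $\{|z-p_j|\ge\rho_0\text{ for all }j\}$. Its boundary is $\bigcup_j\zeta_j$, and it contains a point $x$ with $n(x)=y$.

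On $\zeta_j$ we have $|X-x|\ge R/2$ and $|p_j-p_k|\le|X-x|+2R$. Lemma 5.3 and (5.5) therefore yield a universal constant $C_2$ such that the function
$$v=\beta_k-\frac{C_2}b\log\Bigl(b\bigl(|X-x|^2+R^2\bigr)\Bigr)+\frac18\Bigl(\frac{R^2}4-|X-x|^2\Bigr)_+$$
satisfies $v\le\psi$ on $\partial\Sigma_0$. Since $\Delta|X-x|^2=4$, we have, in the weak sense,
$$\Delta v\ge-\frac{4C_2}{bR^2}-\frac12\ge-2=\Delta\psi ,$$
provided that $bR^2\ge4C_2$. The maximum principle gives $v\le\psi$ on $\Sigma_0$. At the point $x$, we combine this with (5.4) to obtain
$$\beta_k-\frac{C_2}b\log(bR^2)+\frac{R^2}{32}\le\psi(x)\le\beta_k+\frac Cb\log(bR^2).$$
Thus $bR^2\le C\log(bR^2)$, which bounds $bR^2$. ∎

## 6 Blow-up and symmetry

**Proposition 6.1.** *Theorem 1.1 (iii) holds.*

*Proof.* It suffices to show that every subsequence has a further subsequence which converges as claimed. Let $\gamma_k$ be the component containing $p_b$, and take $p_k=p_b$. Let $\mathcal A\subset\Sigma_b$ be the annulus bounded by $\gamma_k$ and $\zeta_k$.

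*Total curvature.* The geodesic curvature of $\gamma_k$ in $\Sigma_b$ equals $1$. By Lemma 5.3, the total geodesic curvature of $\zeta_k$ tends to $2\pi$. The Gauss–Bonnet theorem gives
$$\frac12\int_{\mathcal A}|\mathrm{II}|^2=\ell_k+2\pi+o(1)=2\pi+o(1).\tag{6.1}$$

*The limit surface.* Let $\Lambda=\max_{\mathcal A}|\mathrm{II}|$. The closed space curve $\gamma_k$ has total curvature at least $2\pi$ and length at most $30/b$, so $\Lambda\ge cb$. By (F4), the maximum is attained within intrinsic distance $C/\Lambda$ of some point $q\in\gamma_k$.

The surfaces $\Lambda(\mathcal A-q)$ have curvature at most $1$, and the curves $\zeta_k$ escape to infinity. By the standard compactness for free boundary minimal surfaces with bounded curvature (see [5]), a subsequence converges smoothly in the pointed sense. The limit $N$ is a complete, connected, orientable and non-flat minimal surface immersed in a half-space. It meets the boundary plane orthogonally.

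By (6.1), the surface $\hat N$ obtained by reflecting $N$ in this plane has total absolute curvature at most $4\pi$. By Osserman's classification [14, §9], $\hat N$ is a catenoid or Enneper's surface. In both cases its Gauss map is a diffeomorphism onto the sphere minus at most two points.

*The boundary of the limit.* The Gauss map is injective and commutes with the reflection. Hence it maps $\partial N$ onto the equator minus at most two points.

After passing to a further subsequence, the rescaled convex discs $D_k$ converge locally to a closed convex set $D$ in the boundary plane. Along $\gamma_k$, the normal $\nu$ is, up to a fixed sign, the outward normal of $D_k$ in $\mathbb S^2$. Therefore the outward normals of $D$ are dense in the unit circle, and $D$ is bounded.

The rescaled convex curves $\gamma_k$ thus have bounded length and converge as a whole to $\partial N$. So $\partial N$ is a closed geodesic of $\hat N$. Enneper's surface is simply connected and negatively curved, and so has no closed geodesic. The only closed geodesic of the catenoid is its waist. Hence $N$ is a half-catenoid bounded by its waist circle.

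*Scale and multiplicity.* Since $\Lambda\ell_k\to|\partial N|$ and $b\ell_k\to8\pi$, the ratio $\Lambda/b$ converges, and rescaling by $b$ produces the waist radius $4$. The half-catenoid is a graph over the complement of $D$. As $n$ is injective, no other part of $\Sigma_b$ enters a fixed compact set after rescaling. ∎

**Proof of Theorem 1.1.** Statement (i) is Proposition 4.4. Statement (ii) consists of Propositions 5.2 and 5.4, and statement (iii) is Proposition 6.1. ∎

**Proof of Corollary 1.3.** Let $C_0$ be the constant in Theorem 1.1. Fix $y\in\mathbb S^2$ and consider the group of rotations about the axis through $y$ which preserve $\Sigma$. Apply Theorem 1.1 (ii) at a point of distance $3C_0b^{-1/2}$ from $y$. This yields a boundary component $\gamma$ whose points have distance between $C_0b^{-1/2}$ and $5C_0b^{-1/2}$ from $y$.

A nontrivial group of rotations about this axis contains a rotation through an angle between $2\pi/3$ and $\pi$. Such a rotation cannot preserve $\gamma$, whose diameter is at most $15/b$. Hence the stabiliser of $\gamma$ is trivial. By the separation estimate, the orbit of $\gamma$ has at most $C$ elements.

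Thus every rotation in the symmetry group of $\Sigma$ has order at most $C$. The symmetry group is closed in $\mathrm O(3)$ and contains no circle, so it is finite. By the classification of finite subgroups of $\mathrm O(3)$, its order is at most $\max\{120,4C\}$. ∎

## A Scales used in the proof

| Scale | Role | Reference |
|---|---|---|
| $\ell_k\sim8\pi/b$ | length of a boundary component; radius of the disc $B$ | Proposition 4.4 |
| $m\sim2b^{-1}\log b$ | maximal depth of the surface | (4.3), (4.4) |
| $\rho_1=b^{-2/3}$ | size of the two end regions | Lemma 5.1 |
| $b^{-3/5}$ | preliminary separation | Proposition 4.4 |
| $\rho_0=c_0b^{-1/2}$ | order of the separation and of the covering radius | Propositions 5.2, 5.4 |
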